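\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\var}{\mathrm{var}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\f}{\varphi}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{key}[thm]{The Key Proposition}
\newtheorem{segment}[thm]{The Segment Lemma}
\newtheorem*{main}{Main Theorem}
\newtheorem*{conj}{Conjugacy Theorem}
\newtheorem*{ergodic}{The Katok--Herman theorem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{A short proof that the space of $C^{1+ac}$ actions of $\Z^d$ on a one-dimensional manifold is path-connected}
\author{Claude}
\date{Autonomous unpublished manuscript}
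\maketitle

\noindent{\bf Abstract.} Eynard-Bontemps and Navas proved that the actions of $\Z^d$ on the closed interval or the circle by diffeomorphisms with absolutely continuous derivative form a path-connected space. We give a short and self-contained proof of their theorem. It shows that every such action is joined to an action by isometries through a path of conjugates, the conjugating maps being absolutely continuous homeomorphisms.

\medskip

\noindent{\bf MSC 2020:} 37C05, 37C15, 37E05, 37E10.

\section*{Introduction}

Can commuting diffeomorphisms of a one-dimensional manifold be deformed to the identity in such a way that they commute at all times? This question comes from the theory of codimension-one foliations, where commuting maps describe the holonomy of toric leaves (see \cite{Ey16}). The available answers depend on the regularity. Here are those closest to our subject; all actions are by orientation-preserving maps.

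\begin{itemize}
\item In class $C^1$, Navas proved that the space of actions of $\Z^d$ on the interval or the circle is path-connected \cite{Na14}.
\item On the interval, connectedness is due to Bonatti and Eynard-Bontemps in class $C^\infty$ \cite{BE}, and to Eynard-Bontemps and Navas in class $C^2$ \cite{EN2,EN3}.
\item In class $C^{1+ac}$, that is, for diffeomorphisms with absolutely continuous derivative, circle actions with an irrational rotation number can be deformed to rotations \cite{Na23}. Any two $C^2$ actions are joined by a path of $C^{1+ac}$ actions \cite{EN2}.
\end{itemize}

The $C^{1+ac}$ case was settled in full in \cite{EN3}. Our purpose is to give a simpler proof of this result.

\begin{main}[Eynard-Bontemps and Navas]
Let $M$ be the closed interval or the circle, and let $d\ge1$. Any two orientation-preserving $C^{1+ac}$ actions of $\Z^d$ on $M$ are joined by a path of such actions that is continuous in the $C^{1+ac}$ topology.
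\end{main}

The only orientation-preserving isometry of the interval is the identity, and an action on the circle by rotations is joined to the trivial one by shrinking the angles. The Main Theorem therefore follows from the next statement, which to our knowledge is new in this generality.

\begin{conj}
Let $\rho$ be an orientation-preserving $C^{1+ac}$ action of $\Z^d$ on $M$. There are absolutely continuous homeomorphisms $\f_t$ of $M$, $t\in[0,\infty)$, with $\f_0=\id$, such that $t\mapsto\f_t\,\rho\,\f_t^{-1}$ is a continuous path of $C^{1+ac}$ actions that converges in the $C^{1+ac}$ topology to an action by isometries as $t\to\infty$.
\end{conj}

Let us compare the two strategies. In \cite{EN3}, the interval is cut along the parabolic global fixed points. On each piece, the action is shown to have cyclic image or to embed into a $C^1$ flow, which requires a version of Szekeres' theorem with estimates up to the boundary. Flows are handled by a regularization lemma, and cyclic pieces by means of the asymptotic variation and its relation with the Mather invariant. The resulting deformations are then glued together, and circle actions with a finite orbit require three more cases.

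These distinctions reflect obstructions to \emph{smooth} conjugacy, namely hyperbolic fixed points and Mather invariants. Our observation is that none of them matters if the conjugacies are only asked to be absolutely continuous, and that such conjugacies still produce $C^{1+ac}$-continuous paths. It is then enough to linearize the action on the \emph{open} intervals between global fixed points, which is elementary, and to close up each of them with an arctangent. We need no information on the linearization near the endpoints. Finite orbits on the circle are dealt with by a single average.

Several ingredients are borrowed. Affine interpolation of the logarithmic derivative of a conjugacy appears in \cite{Na14,Na23}, and our Segment Lemma extends the Interpolation Lemma of \cite{EN3} from $C^1$ to absolutely continuous conjugacies, with the same approximation argument. Nonsmooth conjugacies were used to flatten hyperbolic fixed points in \cite{Na14} and, together with Sternberg's theorem, in \cite{EN2}. Lemmas~\ref{l:density} and~\ref{l:linear} are the easy part of the theory of Szekeres \cite{Sz} and Kopell \cite{Ko}. The arctangent coordinate is familiar from constructions of $C^1$ actions, where it is attributed to Yoccoz (see \cite{FF}). Averaging conjugacies goes back to Herman \cite{He}, and the argument for irrational rotation numbers is that of Navas \cite{Na23}. We prove all of these in the form we need. Apart from basic properties of rotation numbers, the only dynamical result used without proof is Denjoy's theorem.

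Section~\ref{s:idea} states a Key Proposition, from which the theorems are deduced in Section~\ref{s:path}. The proposition is proved for the interval in Section~\ref{s:interval} and for the circle in Section~\ref{s:circle}. We do not address the $C^2$ and real-analytic results that are also contained in \cite{EN3}.

\section{Notation and terminology}

The manifold $M$ is $[0,1]$ or $\T^1=\R/\Z$, and $|E|$ is the Lebesgue measure of a set $E$. All homeomorphisms preserve the orientation. In computations on the circle, maps are replaced by their lifts and functions by $1$-periodic functions.

We write $\var(u)$ for the total variation of a function $u$ on $M$, and $\var(u;J)$ for its variation on an interval $J$. One has $\var(u\circ\f)=\var(u)$ for every homeomorphism $\f$ of $M$. If $u$ is absolutely continuous (\emph{ac} for short), then $\var(u)=\|Du\|_{L^1}$. We use the following standard facts of real analysis: if $\f$ is an ac homeomorphism with $D\f>0$ a.e., then $\f^{-1}$ is ac, the change of variables formula holds for $\f$, and $u\circ\f^{\pm1}$ is ac whenever $u$ is.

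A $C^1$ diffeomorphism $f$ is of class $C^{1+ac}$ if $\log Df$ is ac. As in \cite{EN3}, the $C^{1+ac}$ topology is defined by the distance
$$d_{1+ac}(f,g):=\|f-g\|_\infty+\var(\log Df-\log Dg).$$
An action of $\Z^d$ is identified with the $d$-tuple of commuting images of the standard generators, and the space of actions carries the product topology. From now on, $\rho=(f_1,\dots,f_d)$ is a $C^{1+ac}$ action on $M$.

\section{The starting idea: changing the way lengths are measured}
\label{s:idea}

A \emph{weight} is a measurable function $\psi:M\to\R$, considered up to null sets, such that $e^\psi$ is integrable. We think of $e^\psi dx$ as a new length element. For a $C^1$ diffeomorphism $g$, put
$$g^*\psi:=\psi\circ g+\log Dg,\qquad c_\psi(g):=g^*\psi-\psi .$$
Then $g^*\psi$ is a weight, by change of variables, and $c_\psi(g)$ is the logarithmic derivative of $g$ for the new length.

We call $\psi$ \emph{admissible} for $\rho$ if each $c_\psi(f_i)$ agrees a.e.\ with an ac function on $M$. In this case $c_\psi(f_i)$ denotes that function, and we set
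$$V(\psi):=\max_{1\le i\le d}\var\big(c_\psi(f_i)\big).$$
No regularity is required of $\psi$ itself. The zero weight is admissible, with $c_0(f_i)=\log Df_i$. A convex combination of weights $\psi_k$ is a weight, because its exponential is at most $\sum_k e^{\psi_k}$. Since $c_\psi(g)$ is affine in $\psi$, the admissible weights form a convex set, on which $V$ is a convex function.

\begin{key}
\label{p:key}
For every $C^{1+ac}$ action of $\Z^d$ on $M$ and every $\eps>0$, there is an admissible weight $\psi$ with $V(\psi)\le\eps$.
\end{key}

\section{From weights to paths of conjugated actions}
\label{s:path}

To a weight $\psi$ we associate the ac homeomorphism of $M$ given by
$$\f_\psi(x):=\frac{\int_0^xe^{\psi}}{\int_0^1e^{\psi}},$$
whose derivative is positive a.e., and the conjugated action $\rho_\psi:=\f_\psi\,\rho\,\f_\psi^{-1}$.

\begin{segment}
\label{l:segment}
If $\psi$ is admissible, then $\rho_\psi$ is a $C^{1+ac}$ action, and
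\begin{equation}
\label{e:conj}
\log D(\f_\psi f_i\,\f_\psi^{-1})=c_\psi(f_i)\circ\f_\psi^{-1}.
\end{equation}
If $\psi_0,\psi_1$ are admissible and $\psi_t:=(1-t)\psi_0+t\psi_1$, then $t\in[0,1]\mapsto\rho_{\psi_t}$ is continuous in the $C^{1+ac}$ topology.
\end{segment}

\begin{proof}
Fix a generator $f=f_i$, and write $\f=\f_\psi$, $c=c_\psi(f)$ and $F=\f f\f^{-1}$. By the definition of $c$, we have $(D\f\circ f)\,Df=e^c\,D\f$ a.e. Hence
$$F(\f(y))-F(\f(x))=\int_x^y(D\f\circ f)\,Df=\int_x^ye^c\,D\f=\int_{\f(x)}^{\f(y)}e^{c\circ\f^{-1}}.$$
The function $c\circ\f^{-1}$ is ac, so $F$ is a $C^{1+ac}$ diffeomorphism satisfying \eqref{e:conj}.

Now let $\f_t$, $c_t$ and $F_t$ be the objects associated to $\psi_t$. Since $e^{\psi_t}\le e^{\psi_0}+e^{\psi_1}$, dominated convergence shows that $t\mapsto D\f_t$ is continuous in $L^1$. In particular $\f_t$, and therefore $\f_t^{-1}$ and $F_t$, depend continuously on $t$ in the uniform topology. We claim that for every ac function $u$ and every $s\in[0,1]$,
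\begin{equation}
\label{e:cont}
\var(u\circ\f_t-u\circ\f_s)\longrightarrow0\qquad\text{as } t\to s.
\end{equation}
If $u$ is $C^1$, this holds because $D(u\circ\f_t)=(Du\circ\f_t)\,D\f_t$, where the first factor converges uniformly and the second one in $L^1$. In general, choose a $C^1$ function $v$ with $\var(u-v)$ small. Replacing $u$ by $v$ changes the variation in \eqref{e:cont} by at most $2\,\var(u-v)$, for all $t$, and the claim follows.

Take $u:=\log DF_s$, so that $c_s=u\circ\f_s$. Composing with $\f_t$ and using \eqref{e:conj}, we get
$$\var(\log DF_t-\log DF_s)=\var(c_t-u\circ\f_t)\le\var(c_t-c_s)+\var(u\circ\f_s-u\circ\f_t).$$
The first term equals $|t-s|\,\var(c_1-c_0)$, and the second one tends to $0$ by \eqref{e:cont}.
\end{proof}

\begin{proof}[Proof of the Conjugacy Theorem from the Key Proposition]
Let $\psi_0:=0$, and for $n\ge1$ choose an admissible weight $\psi_n$ with $V(\psi_n)\le1/n$. Define $\psi_t$ for $t\in[n,n+1]$, $n\ge0$, by affine interpolation, and let $\f_t:=\f_{\psi_t}$. By the Segment Lemma, $\f_t\,\rho\,\f_t^{-1}$ is a continuous path of $C^{1+ac}$ actions starting at $\rho$. By convexity, $V(\psi_t)\to0$ as $t\to\infty$.

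Fix $i$ and let $F_t:=\f_tf_i\,\f_t^{-1}$. By \eqref{e:conj}, $\var(\log DF_t)\le V(\psi_t)\to0$. Since $\int_0^1DF_t=1$, the function $\log DF_t$ vanishes somewhere, so it tends uniformly to $0$. Thus the oscillation of $F_t-\id$ tends to $0$. On the interval, $F_t(0)=0$, so $d_{1+ac}(F_t,\id)\to0$. On the circle, $F_t-\id$ takes at some point a value equal modulo $1$ to the rotation number of $F_t$, which is that of $f_i$. Hence $F_t$ converges for $d_{1+ac}$ to the rotation by this number.
\end{proof}

\section{The Key Proposition for actions on the interval}
\label{s:interval}

Here $M=[0,1]$. Let $P$ be the set of common fixed points of $f_1,\dots,f_d$. We first find an invariant length, of infinite total mass, on each connected component of $[0,1]\setminus P$. We then make it finite by means of a slowly varying factor.

\subsection{Between global fixed points, the action is by translations}

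For a diffeomorphism $f$, let $U_f:=\{x: f(x)\ne x\}$. This open set is invariant under every diffeomorphism commuting with $f$. Up to a locally constant factor, the density below is the reciprocal of Szekeres' vector field; compare \cite[Appendix 1]{EN3}.

\begin{lem}
\label{l:density}
For every $C^{1+ac}$ diffeomorphism $f$ of $[0,1]$, there is a continuous function $\sigma_f>0$ on $U_f$ such that $(\sigma_f\circ g)\,Dg=\sigma_f$ for every $C^1$ diffeomorphism $g$ commuting with $f$.
\end{lem}

\begin{proof}
For $x\in U_f$, let $J_n(x)$ be the segment with endpoints $f^n(x)$ and $f^{n+1}(x)$, and put
$$\sigma_n(x):=\frac{Df^n(x)}{|J_n(x)|}.$$
If $g$ commutes with $f$, then $J_n(g(x))=g(J_n(x))$ and $Df^n(g(x))\,Dg(x)=Dg(f^n(x))\,Df^n(x)$. By the Mean Value Theorem,
\begin{equation}
\label{e:ratio}
\frac{\sigma_n(g(x))\,Dg(x)}{\sigma_n(x)}=\frac{Dg(f^n(x))}{Dg(y_n)}\qquad\text{for some } y_n\in J_n(x).
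\end{equation}
For $g=f$, the left-hand side is $\sigma_{n+1}(x)/\sigma_n(x)$, so
$$|\log\sigma_{n+1}(x)-\log\sigma_n(x)|\le\var\big(\log Df;J_n(x)\big).$$
On each component of $U_f$, the iterates $f^n$ converge monotonically and locally uniformly to an endpoint $p$. Therefore, for $m>n$, the quantity $|\log\sigma_m(x)-\log\sigma_n(x)|$ is at most the variation of $\log Df$ between $f^n(x)$ and $p$, which tends to $0$ locally uniformly in $x$. It follows that $\log\sigma_n$ converges locally uniformly on $U_f$ to a continuous function $\log\sigma_f$. Finally, $f^n(x)$ and $y_n$ both tend to $p$, so the right-hand side of \eqref{e:ratio} tends to $1$ for every $g$. This is the required invariance.
\end{proof}

\begin{lem}
\label{l:linear}
For each connected component $I$ of $[0,1]\setminus P$, there are an increasing $C^1$ diffeomorphism $h:I\to\R$ and real numbers $\tau_1,\dots,\tau_d$ such that $h\circ f_i=h+\tau_i$ for all $i$.
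\end{lem}

\begin{proof}
The endpoints of $I$ lie in $P$, so $I$ is invariant. Let $f$ be a generator that moves some point of $I$. We claim that $I\subset U_f$. Otherwise, some $a\in I$ is fixed by $f$ and lies in the closure of $U_f$. Since $a\notin P$, some generator $g$ moves $a$. The component of $U_g$ containing $a$ is preserved by $f$, and so is the density $\sigma_g$. Hence $\int_a^{f(x)}\sigma_g=\int_a^x\sigma_g$ for all $x$ in this component. This forces $f=\id$ near $a$, a contradiction.

Let $h$ be a primitive of $\sigma_f$ on $I$. By Lemma~\ref{l:density}, each $h\circ f_i-h$ has zero derivative, so it is a constant $\tau_i$. The constant corresponding to $f$ is nonzero. The interval $h(I)$ is thus invariant under a nontrivial translation and its inverse, so it is all of $\R$.
\end{proof}

\subsection{Making the invariant length finite}

The next statement is the Key Proposition for the interval, with a boundary condition that will be used on the circle.

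\begin{prop}
\label{p:interval}
For every $\eps>0$, there is an admissible weight $\psi$ such that $V(\psi)\le\eps$ and every $c_\psi(f_i)$ vanishes at $0$ and $1$.
\end{prop}

\begin{proof}
For each component $I$ of $[0,1]\setminus P$, let $h_I$ and $\tau_{I,i}$ be given by Lemma~\ref{l:linear}. After multiplying $h_I$ by a small positive constant, we may assume that $|\tau_{I,i}|\le\eps|I|/4$ for all $i$. Define $\psi$ by
\begin{equation}
\label{e:weight}
e^\psi:=1\quad\text{on } P,\qquad\qquad e^\psi:=\frac{|I|}{\pi}\cdot\frac{Dh_I}{1+h_I^2}\quad\text{on each } I.
\end{equation}
Then $\int_Ie^\psi=|I|$, so $\psi$ is a weight.

Fix $i$, and let $\ell(s):=\log(1+s^2)$. On a component $I$, we have $h_I\circ f_i=h_I+\tau$ with $\tau=\tau_{I,i}$, and hence $(Dh_I\circ f_i)\,Df_i=Dh_I$. This gives
$$c_\psi(f_i)=\ell(h_I)-\ell(h_I+\tau)\qquad\text{on } I.$$
Let $u_I$ be this function, extended by $0$ outside $I$. It is $C^1$ on $I$, and it is continuous on $[0,1]$ because $\ell(s)-\ell(s+\tau)\to0$ as $s\to\pm\infty$. Moreover, the variation of $\ell'(s)=2s/(1+s^2)$ on $\R$ is $4$, so
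$$\int_I|Du_I|=\int_\R|\ell'(s+\tau)-\ell'(s)|\,ds\le|\tau|\int_\R|\ell''|=4|\tau|\le\eps|I|.$$
Thus each $u_I$ is ac, and $u:=\sum_Iu_I$ is the primitive, vanishing at $0$, of the function $\sum_IDu_I$, whose $L^1$ norm is at most $\eps$. In other words, $u$ is ac and $\var(u)\le\eps$. It vanishes on $P$, in particular at $0$ and $1$.

Outside $P$ we have $c_\psi(f_i)=u$. On $P$ we have $c_\psi(f_i)=\log Df_i$, which is zero at every nonisolated point of $P$. Since $P$ has at most countably many isolated points, $c_\psi(f_i)=u$ a.e.
\end{proof}

\begin{rem}
For the weight \eqref{e:weight}, the conjugated action on each $I$ reads $\theta\mapsto\arctan(\tan\theta+\tau_{I,i})$ in an affine coordinate $\theta\in(-\frac\pi2,\frac\pi2)$. It is therefore parabolic at the endpoints and embeds into a flow, whatever the multipliers and the Mather invariant of the original action were. The loss of smoothness of the conjugacy is unavoidable. Indeed, the asymptotic variation $\lim_n\var(\log Df^n)/n$ is a lower bound for $\var(\log Df)$, is invariant under $C^{1+ac}$ conjugacy, and may be positive \cite{Na23,EN1}.
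\end{rem}

\section{The Key Proposition for actions on the circle}
\label{s:circle}

Here $M=\T^1$, and both cases rely on the same averaging formula. If $f$ and $g$ commute, the chain rule gives $f^*g^*\psi=g^*f^*\psi$, whence
$$c_{g^*\psi}(f)=g^*f^*\psi-g^*\psi=c_\psi(f)\circ g.$$
Consequently, for any weight $\psi$ and any $g_1,\dots,g_N$ in the group generated by the $f_i$,
\begin{equation}
\label{e:average}
\bar\psi:=\frac1N\sum_{k=1}^Ng_k^*\psi\quad\text{is a weight, and}\quad c_{\bar\psi}(f_i)=\frac1N\sum_{k=1}^Nc_\psi(f_i)\circ g_k .
\end{equation}

\subsection{All generators have rational rotation number}

Choose $q\ge1$ such that every $f_i^q$ has a fixed point. These maps then have a common fixed point. Indeed, if $x$ is fixed by $f_1^q,\dots,f_{j-1}^q$, then so are all the points $f_j^{qn}(x)$, and they converge to a point that is also fixed by $f_j^q$.

Cut the circle at a common fixed point, and apply Proposition~\ref{p:interval} to $(f_1^q,\dots,f_d^q)$. Thanks to the boundary condition, we obtain a weight $\psi$ on $\T^1$ such that each $c_\psi(f_i^q)$ is ac on $\T^1$, with variation at most $\eps$. Let $\bar\psi$ be the average \eqref{e:average} over the $q^d$ maps $f_1^{n_1}\cdots f_d^{n_d}$ with $0\le n_j<q$. The sum over $n_i$ telescopes, since $\sum_{n=0}^{q-1}c_\psi(f_i)\circ f_i^n=c_\psi(f_i^q)$. Hence
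$$c_{\bar\psi}(f_i)=\frac1{q^d}\sum_{0\le n_j<q,\ j\ne i}c_\psi(f_i^q)\circ\prod_{j\ne i}f_j^{n_j}.$$
This function is ac and has variation at most $\eps/q$. So $\bar\psi$ is admissible for $\rho$, and $V(\bar\psi)\le\eps$.

\subsection{Some generator has irrational rotation number}

Let $f$ be such a generator. We follow \cite{Na23} and use a classical result (see \cite[Chapter 12]{KH} and \cite[Chapitre VII]{He}), whose usual proof is recalled at the end of the section.

\begin{ergodic}
If $f$ is a $C^{1+ac}$ circle diffeomorphism with irrational rotation number, then every $f$-invariant measurable set has Lebesgue measure $0$ or $1$.
\end{ergodic}

Consider the isometry $Tw:=(w\circ f)\,Df$ of $L^1(\T^1)$ and its averages $A_n:=\frac1n\sum_{k=0}^{n-1}T^k$. If $\xi\in L^\infty$ annihilates the range of $1-T$, then $\xi=\xi\circ f^{-1}$ a.e., so $\xi$ is constant by the theorem above. By the Hahn--Banach theorem, every $w\in L^1$ of zero mean thus lies in the closure of this range. Since $\|A_n\|\le1$ and $\|A_n(v-Tv)\|_{L^1}\le2\|v\|_{L^1}/n$, we conclude that $A_nw\to0$ in $L^1$ for every such $w$.

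Let $\psi_n$ be the average \eqref{e:average} of the zero weight over $\id,f,\dots,f^{n-1}$. Then
$$c_{\psi_n}(f_i)=\frac1n\sum_{k=0}^{n-1}(\log Df_i)\circ f^k$$
is ac, and its derivative is $A_n(D\log Df_i)$. As $D\log Df_i$ has zero mean on the circle, we get $V(\psi_n)\to0$. This completes the proof of the Key Proposition, and hence of the Conjugacy Theorem and the Main Theorem.

\begin{proof}[Proof of the Katok--Herman theorem]
Denjoy's theorem \cite{De} states that a $C^1$ circle diffeomorphism with derivative of bounded variation and irrational rotation number $\alpha$ is topologically conjugate to the rotation by $\alpha$. Let $\mu$ be the measure corresponding to Lebesgue measure under this conjugacy.

Let $E$ be an invariant set with $|E|>0$, and let $x$ be a density point of $E$. Take an irreducible fraction $p/q$ with $q$ large and $|\alpha-p/q|<1/q^2$, and a closed arc $J\ni x$ with $\mu(J)=3/q$. For $0\le k<q$, the point $k\alpha$ is within $1/q$ of $kp/q$, and the latter points are equally spaced. So every point of the circle lies in at least one and at most six of the arcs $f^k(J)$, $0\le k<q$. In particular, for these $k$, the oscillation of $\log Df^k$ on $J$ is at most $C:=6\,\var(\log Df)$. Therefore
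$$|\T^1\setminus E|\le\sum_{k=0}^{q-1}|f^k(J\setminus E)|\le e^C\,\frac{|J\setminus E|}{|J|}\sum_{k=0}^{q-1}|f^k(J)|\le6\,e^C\,\frac{|J\setminus E|}{|J|}.$$
As $q\to\infty$, the arc $J$ shrinks to $x$, and the right-hand side tends to $0$.
\end{proof}

\end{document}
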